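# Cutting down trees, with the root as the first cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addario-Berry, Broutin and Holmgren related the number of random cuts that isolate $k$ random vertices of a uniform Cayley tree to the size of the subtree spanned by $k$ random vertices and the root. We prove this identity for all $k$ at once, by one short induction that involves no enumeration. The identity is exact for the ordered cutting procedure that they analyse. For $k\ge2$ it is false for the simultaneous procedure named in their Theorem 1.1, and we show that it holds there up to a total variation error of $k(k-1)/\sqrt n$. We also derive the Rayleigh limit for conditioned Galton–Watson trees from the local limit theorem, without continuum trees.

## 1. Introduction

Meir and Moon [13] asked how many random cuts it takes to destroy a rooted tree, when each cut removes a uniform edge and the part severed from the root is discarded. For a critical, finite-variance Galton–Watson tree conditioned to have $n$ vertices, the answer is of order $\sqrt n$ and has a Rayleigh limit. Panholzer [15] proved this for a class containing the Cayley trees, and Janson [10] proved it in general. The same law governs the distance between two random vertices. Addario-Berry, Broutin and Holmgren [2] explained the coincidence by an exact identity for uniform Cayley trees, and our purpose is to give a short proof of it.

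Let $t$ be a tree and let $S=(v_1,\dots,v_k)$ be a sequence of its vertices, with repetitions allowed. Attach a new leaf $w_i$ to each $v_i$, and call the edge $\{v_i,w_i\}$ the $i$th *stem*. Two ways of isolating the new leaves are considered in [2].

- **Planted cutting.** Repeatedly remove an edge chosen uniformly from all edges of the components that contain some $w_i$. Stop when every stem is gone.
- **Ordered cutting.** For $i=1,\dots,k$ in turn, repeatedly remove an edge chosen uniformly from the $i$th stem and the edges of $t$ in the current component of $v_i$. Move on when the $i$th stem is gone.

The procedures coincide when $k=1$. Write $M(t,S)$ and $M^*(t,S)$ for the respective numbers of edges removed, stems included. Let $F(t,S)$ be the random forest that remains of $t$ after ordered cutting. For a vertex $r$, let $G(t,r,S)$ be the forest obtained from $t$ by deleting the edges of the subtree spanned by $r,v_1,\dots,v_k$.

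Until Section 5, $T$ is a uniform unrooted tree on $[n]=\{1,\dots,n\}$, and $R,V_1,\dots,V_k$ are uniform vertices, all independent. Thus $(T,R)$ is a uniform rooted Cayley tree. We put $S=(V_1,\dots,V_k)$ and write $N$ for the number of edges spanned by $R,V_1,\dots,V_k$.

**Theorem 1.1.** *For all $n\ge1$ and $k\ge0$, the forests $F(T,S)$ and $G(T,R,S)$ have the same law. In particular, $M^*(T,S)-k$ has the law of $N$.*

The last assertion is Theorem 4.2 of [2]. Theorem 1.1 of [2] makes the same assertion for $M$, and **in that form it is false whenever $n,k\ge2$**. Indeed, $M=k$ exactly when all the stems are removed before any edge of $T$, while $N=0$ exactly when every $V_i$ equals $R$. Hence

$$
\mathbf P(M(T,S)=k)=\prod_{i=1}^k\frac{i}{n-1+i}\;>\;n^{-k}=\mathbf P(N=0). \tag{1}
$$

For $n=k=2$ the two sides are $1/3$ and $1/4$. The slip is the identification of the two procedures in [2, Section 4]: planted cutting may remove the second stem while $w_2$ is still connected to $w_1$, and ordered cutting never does. The next result repairs the statement for $M$, and is exact when $k=1$.

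**Theorem 1.2.** *For all $n,k\ge1$, the total variation distance between the laws of $M(T,S)-k$ and $N$ is at most $k(k-1)/\sqrt n$.*

In particular, Corollary 1.2 of [2] holds as printed.

**Corollary 1.3.** *For fixed $k\ge1$, both $M(T,S)/\sqrt n$ and $M^*(T,S)/\sqrt n$ converge in law to a chi variable with $2k$ degrees of freedom.*

**Remarks.**

⋆ The proof in [2] treats $k=1$ by an enumeration attached to modified Aldous–Broder dynamics. A second induction then rebuilds the tree one marked vertex at a time, using a further decomposition lemma. We instead let the root choose the first cut. The two ends of the cut edge become fresh uniform roots for the two pieces, and this closes the induction for every $k$. Not even Cayley's formula is needed.

⋆ It is classical that a random cut splits a Cayley tree into two Cayley trees; see Pitman [16]. That the cut edge is attached at a uniform place appears in [2, Proposition 3.2]. Our contribution is to use these facts on the cuts and on the spanned subtree simultaneously. For $k=1$, a bijective proof by Chassaing and Marchand, based on hashing, is announced in [2].

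⋆ Broutin and Wang [6] obtain exact identities for $\mathbf p$-trees, also adding one marked vertex at a time. They remove vertices rather than edges, so (1) does not concern their results. Bertoin [4] proved the chi limit for the procedure without stems, and Bertoin and Miermont [5] extended it to Galton–Watson trees.

For $k=1$ the same induction describes the discarded trees, recovering Theorems 1.3 and 1.4 of [2]. An *ordered forest* on $[n]$ is a sequence of rooted trees whose vertex sets partition $[n]$.

**Theorem 1.4.** *Let $k=1$ and view $T$ as rooted at $V_1$. List the components of $F(T,S)$ as $(T_1,\dots,T_m)$, in the order in which they are separated from $w_1$, and root each at its vertex nearest to $V_1$. This sequence is a uniform ordered forest on $[n]$. Given the sequence, the parents in $T$ of the roots of $T_1,\dots,T_{m-1}$ are independent, and the $i$th is uniform on the vertices of $T_{i+1},\dots,T_m$.*

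Finally, we give an elementary proof of Janson's theorem [10, Theorem 1.6], in the form of [2, Theorem 6.1]. Let $\xi=(\xi_d)_{d\ge0}$ be an offspring law with mean $1$ and variance $\sigma^2\in(0,\infty)$. Let $T^n$ be the corresponding Galton–Watson tree, with root $\rho$, conditioned to have $n$ vertices. We consider only those $n$ for which this event has positive probability.

**Theorem 1.5.** *Let $\kappa=M(T^n,(\rho))$. For every $x\ge0$, we have $\mathbf P(\kappa\ge x\sigma\sqrt n)\to e^{-x^2/2}$ as $n\to\infty$.*

We do not treat the transformation of the continuum random tree in [2, Section 5], for which see also [1].

**Plan of the paper.** Section 2 fixes notation. Section 3, which uses no outside result, proves Theorems 1.1 and 1.4. Section 4 proves Theorem 1.2, and Section 5 proves Corollary 1.3 and Theorem 1.5.

## 2. Notation and definitions

If $a$ is a subtree of $t$, then $S_a$ denotes the subsequence of $S$ formed by the entries lying in $a$. When $S$ is empty nothing is removed, so $F(t,S)=G(t,r,S)=t$.

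When $k\ge1$, the first cut of ordered cutting is uniform among the edges of $t$ and the first stem. The definition gives two rules for what follows.

**(a)** If the first cut is the stem, the rest of the procedure is ordered cutting of $(v_2,\dots,v_k)$ in $t$.

**(b)** If the first cut splits $t$ into trees $a$ and $b$, each later step acts on one of them and does not depend on the other. The rest of the procedure therefore consists of independent ordered cuttings of $S_a$ in $a$ and of $S_b$ in $b$.

By induction on the number of vertices plus $k$, these rules determine the law of $F(t,S)$.

## 3. Cutting down uniform Cayley trees

**Proof of Theorem 1.1.** We use induction on $n+k$, allowing any vertex set of size $n$. The case $k=0$ is trivial, so let $k\ge1$.

Let $e$ be the first edge on the path from $R$ to $w_1$. As $R$ runs over the vertices of $T$, the edge $e$ runs once over the edges of $T$ and the first stem. Given $(T,S)$, it is therefore uniform among them. So we may *take $e$ as the first cut*, and make the later cuts with fresh randomness. We show that the two forests have the same conditional law in each of two cases.

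*Case 1: $R=V_1$.* Here $e$ is the stem. Put $S'=(V_2,\dots,V_k)$. Then $F(T,S)=F(T,S')$ by (a), and plainly $G(T,R,S)=G(T,R,S')$. Given $R=V_1$, the variables $T,R,V_2,\dots,V_k$ are still independent and uniform, so the induction hypothesis applies.

*Case 2: $R\ne V_1$.* Write $e=\{R,X\}$. Removing $e$ leaves a tree $A$ containing $X$ and $V_1$, and a tree $B$ containing $R$. Rule (b) gives the first identity below. The second holds because $e$ belongs to the spanned subtree.

$$
F(T,S)=F(A,S_A)\cup F(B,S_B),\qquad G(T,R,S)=G(A,X,S_A)\cup G(B,R,S_B). \tag{2}
$$

Condition on the vertex set of $A$ and on the set of indices $i$ with $V_i\in A$. Any choice of the two triples

$$
(A,X,S_A)\qquad\text{and}\qquad(B,R,S_B)
$$

on these vertex sets and index sets comes from exactly one outcome $(T,R,S)$, the one obtained by joining $X$ to $R$. So the pair of triples is uniform on a product set. That is, the triples are independent, and each is a uniform tree with independent uniform vertices. Applying the induction hypothesis to each triple shows that the two unions in (2) have the same conditional law.

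This proves the first assertion. The second follows by counting the edges of $T$ missing from each forest. ∎

**Proof of Theorem 1.4.** Delete the edges of the path from $R$ to $V_1$. List the resulting trees in their order along the path, each rooted at its path vertex, and call this sequence $\Phi(T,R,V_1)$. Joining consecutive roots inverts $\Phi$; this is Joyal's bijection [11]. Hence $\Phi(T,R,V_1)$ is a uniform ordered forest.

Now repeat the preceding induction for the sequences $(T_1,\dots,T_m)$ and $\Phi(T,R,V_1)$. In Case 1, both consist of $T$ rooted at $V_1$. In Case 2, both begin with $B$ rooted at $R$. They continue with the sequence produced by cutting $A$ and with $\Phi(A,X,V_1)$, respectively. So they have the same law.

In Case 2, the parent of the first root is $X$. Given the vertex set of $A$, it is uniform on that set and independent of $(B,R)$, of $(A,V_1)$ and of the later cuts. The induction hypothesis for $A$ gives the conditional law of the other parents. ∎

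## 4. Isolating several vertices simultaneously

**Proof of Theorem 1.2.** Fix $(t,S)$, and give every edge of $t$ and every stem an independent rate-one Poisson clock. When the clock of a surviving edge rings, remove that edge if its component contains some $w_i$. The successive removals form a planted cutting.

Run a second process with the same clocks and one change: *ignore* a ring of the $j$th stem if $w_j$ is then connected to some $w_i$ with $i<j$. The first removal in this process is uniform among the edges of $t$ and the first stem, and distinct components evolve independently. It thus obeys rules (a) and (b), and the number of edges it removes has the law of $M^*(t,S)$.

The two processes agree until the first ignored ring. Suppose that this occurs at the $j$th stem, while $w_j$ is connected to $w_i$ with $i<j$. An earlier ring on the path from $w_i$ to $w_j$ would have broken that path. So the $j$th stem is the first to ring among the $d(v_i,v_j)+2$ edges of the path, where $d$ is graph distance in $t$. Averaging over $(T,S)$ and using Theorem 1.1, we see that the total variation distance is at most

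$$
\sum_{i<j}\mathbf E\,\frac1{d(V_i,V_j)+2}.
$$

The classical formula of Meir and Moon [14] states that, for $i\ne j$ and $1\le\ell\le n$,

$$
\mathbf P\bigl(d(V_i,V_j)+1=\ell\bigr)=\frac{\ell}{n}\prod_{s=1}^{\ell-1}\Bigl(1-\frac sn\Bigr)\le\frac\ell n .
$$

Treating $\ell\le\sqrt n$ and $\ell>\sqrt n$ separately bounds each of the $\binom k2$ expectations by $2/\sqrt n$. ∎

## 5. Conditioned Galton–Watson trees with finite variance

We follow Janson [10] in computing moments of a number of records. Discarding the records near the root lets us do so using only the sizes of spanned subtrees.

Let $q_m(j)$ be the probability that $m$ independent variables with law $\xi$ sum to $m-j$. Let $g$ be the greatest common divisor of the support of $\xi$, which contains $0$. We use two classical facts.

- **The Otter–Dwass formula** [8]. For $j\ge0$ and $m\ge1$, a forest of $j$ independent unconditioned Galton–Watson trees has $m$ vertices with probability $j\,q_m(j)/m$.
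- **The local limit theorem** [9, Theorem 4.2.1]. As $m\to\infty$, uniformly over $j\equiv m\pmod g$,
$$
\sqrt m\,q_m(j)=\frac{g}{\sigma\sqrt{2\pi}}\,e^{-j^2/(2\sigma^2m)}+o(1).
$$
For all other $j$ we have $q_m(j)=0$.

In particular, the sizes $n$ that we consider satisfy $n\equiv1\pmod g$.

Given $T^n$, let $V_1,V_2,\dots$ be independent uniform vertices. Let $L_i$ be the number of vertices in the subtree spanned by $\rho,V_1,\dots,V_i$, and put $\lambda_i=\sigma L_i/\sqrt n$. Part (i) of the next lemma is due to Aldous [3], and part (ii) to Janson [10] (see also [7]). We read both off one formula, using the size-biased spines familiar from Kesten [12].

**Lemma 5.1.**

(i) *For each $k$, the vector $(\lambda_1,\dots,\lambda_k)$ converges in law to a vector $(\Lambda_1,\dots,\Lambda_k)$ with density*
$$
f(x)=x_1\cdots x_k\,e^{-x_k^2/2},\qquad 0<x_1<\dots<x_k .
$$

(ii) *There is a constant $C=C(\xi)$ such that $\mathbf P(L_1=\ell)\le C\ell/n$ whenever $\ell\le n/2$.*

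**Proof.** Fix $0=\ell_0<\ell_1<\dots<\ell_k<n$. Every plane tree of size $n$ with $k$ marked vertices and spanned sizes $\ell_1,\dots,\ell_k$ is built exactly once by the following construction.

Start with one open slot, for the root. Placing a vertex with $d$ children fills one slot and opens $d$ new ones. For $i=1,\dots,k$, choose an open slot and grow from it a descending path of $\ell_i-\ell_{i-1}$ vertices, ending at the $i$th marked vertex. This means choosing the number of children of each path vertex and, except at the last vertex, the child that continues the path. Finally, fill the open slots with trees having $n-\ell_k$ vertices in total.

Choosing a child turns the weight $\xi_d$ into $d\xi_d$. Accordingly, let $D_1,\dots,D_{\ell_k}$ be independent, with law $\xi$ at the indices $\ell_1,\dots,\ell_k$ and law $(d\xi_d)_{d\ge1}$ at all other indices. With these numbers of children, the number of open slots after the $i$th path is

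$$
J_i=1+\sum_{j\le\ell_i}(D_j-1).
$$

With $J_0=1$ we have $J_i\ge J_{i-1}-1$. So the product $J_1\cdots J_k$ is nonnegative, and it vanishes when the slots run out.

There are $J_1\cdots J_{k-1}$ ways to choose the starting slots. By the Otter–Dwass formula, the final forest has total weight $J_k\,q_{n-\ell_k}(J_k)/(n-\ell_k)$, and the conditioning event has probability $q_n(1)/n$. The marks contribute a factor $n^{-k}$. Therefore

$$
\mathbf P(L_1=\ell_1,\dots,L_k=\ell_k)=\frac{n}{n-\ell_k}\,\mathbf E\left[\frac{J_1\cdots J_k}{n^k}\cdot\frac{q_{n-\ell_k}(J_k)}{q_n(1)}\right]. \tag{3}
$$

For (ii), take $k=1$. When $\ell_1\le n/2$, the local limit theorem bounds the ratio of the $q$'s by a constant. Also $\mathbf EJ_1=1+(\ell_1-1)\sigma^2$, since $\sum_d(d-1)d\xi_d=\sigma^2$.

For (i), fix $0<x_1<\dots<x_k$ and take $\ell_i=\lceil x_i\sqrt n/\sigma\rceil$. By the law of large numbers, $J_i/\sqrt n\to\sigma x_i$ in probability. The number $n-\ell_k-J_k=n-1-\sum_jD_j$ is divisible by $g$. So, by the local limit theorem, the ratio of the $q$'s tends to $e^{-x_k^2/2}$ in probability. Fatou's lemma in (3) gives

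$$
\liminf_{n\to\infty} f_n(x)\ge f(x),\qquad\text{where}\quad f_n(x)=(\sqrt n/\sigma)^k\,\mathbf P(L_1=\ell_1,\dots,L_k=\ell_k).
$$

As a function on $(0,\infty)^k$, $f_n$ is the density of $(\sigma(L_i-U_i)/\sqrt n)_{i\le k}$, where the $U_i$ are independent and uniform on $(0,1)$. The function $f$ is also a probability density, since its last marginal is

$$
\frac{x^{2k-1}e^{-x^2/2}}{2^{k-1}(k-1)!}, \tag{4}
$$

the chi density with $2k$ degrees of freedom. Hence $\int|f-f_n|=2\int(f-f_n)^+\to0$ by dominated convergence, which proves (i). ∎

**Proof of Corollary 1.3.** Let $\xi$ be Poisson with mean $1$, so that $\sigma=1$. Once labels and plane order are forgotten, $T^n$ has the law of a uniform rooted Cayley tree. Thus $N$ has the law of $L_k-1$. Now apply Lemma 5.1(i), formula (4), and Theorems 1.1 and 1.2. ∎

Give the vertices of a rooted tree independent uniform labels in $(0,1)$. A vertex is a *record* if its label is the smallest on its path to the root. Associate with each vertex the first edge on its path to $w_1$. Removing these edges in increasing order of label, and skipping those already separated from $w_1$, realises the planted cutting. The edges removed are those of the records, so $\kappa$ is the number of records.

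The following formula is Janson's (compare [10, Lemma 4.3]).

**Lemma 5.2.** *Let $v_1,\dots,v_k$ be vertices of a fixed rooted tree, and let $\ell_i$ be the number of vertices in the subtree $\tau_i$ spanned by the root and $v_1,\dots,v_i$. The probability that $v_1,\dots,v_k$ are records with strictly decreasing labels is $1/(\ell_1\cdots\ell_k)$ if $\ell_1<\dots<\ell_k$, and is zero otherwise.*

**Proof.** The event occurs exactly when, for every $i$, the vertex $v_i$ lies outside $\tau_{i-1}$ and has the smallest label in $\tau_i$. Here $\tau_0$ is empty. The first condition says that $\ell_1<\dots<\ell_k$. Suppose that it holds. Then $v_k$ has the smallest label in $\tau_k$ with probability $1/\ell_k$, and given this, the labels of $\tau_{k-1}$ are still in uniformly random order. Induction on $k$ finishes the proof. ∎

**Proof of Theorem 1.5.** By Lemma 5.1(i) and an integration by parts,

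$$
\mu_k:=\mathbf E\,\frac1{\Lambda_1\cdots\Lambda_k}=\int_0^\infty\frac{x^{k-1}}{(k-1)!}\,e^{-x^2/2}\,dx=\frac1{k!}\int_0^\infty x^k\cdot xe^{-x^2/2}\,dx .
$$

Thus $k!\,\mu_k$ is the $k$th Rayleigh moment.

For fixed $\varepsilon>0$, the function $\prod_{i\le k}\max(x_i,\varepsilon)^{-1}$ is bounded and continuous. Its expectation at $(\lambda_1,\dots,\lambda_k)$ therefore converges to a limit that is at most $\mu_k$. A diagonal choice gives positive numbers $\varepsilon_n\to0$ such that

$$
\limsup_{n\to\infty}\,\mathbf E\prod_{i\le k}\frac1{\max(\lambda_i,\varepsilon_n)}\le\mu_k\qquad\text{for every }k. \tag{5}
$$

Call a vertex *high* if its path to the root has at least $\varepsilon_n\sqrt n/\sigma$ vertices, and let $\kappa'$ be the number of high records. By Lemmas 5.2 and 5.1(ii), for large $n$,

$$
\mathbf E[\kappa-\kappa']=n\sum_{\ell<\varepsilon_n\sqrt n/\sigma}\frac{\mathbf P(L_1=\ell)}{\ell}\le\frac{C\varepsilon_n\sqrt n}{\sigma}=o(\sqrt n).
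$$

It is therefore enough to find the limit law of $\kappa'/(\sigma\sqrt n)$.

Let $H_k$ be the event that $V_1,\dots,V_k$ are high and $\lambda_1<\dots<\lambda_k$. Each set of $k$ high records can be listed in exactly one way with decreasing labels, so Lemma 5.2 gives

$$
\frac{1}{(\sigma\sqrt n)^k}\,\mathbf E\binom{\kappa'}k=\mathbf E\,\frac{\mathbf 1_{H_k}}{\lambda_1\cdots\lambda_k}. \tag{6}
$$

On $H_k$ every $\lambda_i$ is at least $\varepsilon_n$. By (5), the upper limit of (6) is at most $\mu_k$.

Each $V_i$ fails to be high with probability $\mathbf P(\lambda_1<\varepsilon_n)$, which tends to $0$. Since also $\Lambda_1<\dots<\Lambda_k$ almost surely, we have $\mathbf P(H_k)\to1$. The variable on the right of (6) thus converges in law to $1/(\Lambda_1\cdots\Lambda_k)$. By Fatou's lemma, the lower limit of (6) is at least $\mu_k$.

So (6) tends to $\mu_k$ for every $k$. Because $\sigma\sqrt n\to\infty$, the $k$th ordinary moment of $\kappa'/(\sigma\sqrt n)$ then tends to $k!\,\mu_k$. The Rayleigh law has a finite moment generating function, so it is determined by its moments, and the theorem follows. ∎

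**Remark.** The original procedure of Meir and Moon has no stem, which amounts to disregarding the label of the root. Its number of cuts exceeds $\kappa-1$ by a nonnegative amount with mean $n\sum_{\ell\ge2}\mathbf P(L_1=\ell)/(\ell(\ell-1))$. This is $O(\log n)$ by Lemma 5.1(ii), so Theorem 1.5 holds for that procedure too.
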